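# Inverting the separation of variables in the $A_{N-1}$ type Jack polynomials and their elliptic analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral operator $M$ that separates variables in the $N$-particle quantum Calogero-Sutherland model is inverted in closed form for every $N$ and every coupling $g>0$. The operator $M$ is a chain of interlacing integral transforms. The inverse kernel of each link is shown to be the reciprocal of the direct kernel times a determinant built from the pair potential. This expresses the $A_{N-1}$ Jack polynomials as $(N-1)(N-2)/2$-fold contour integrals of products of ${}_NF_{N-1}$ polynomials. The same formula holds locally for the elliptic potential, where it recovers an eigenfunction from its restriction to one line. For integer $g$ the inverse is an explicit differential operator.

## 1. Quantum Calogero-Sutherland model

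Fix a coupling $g>0$ and a nome $0\le p<1$, and put
$$
\sigma(u)=\sin u\prod_{m\ge1}\frac{1-2p^m\cos 2u+p^{2m}}{(1-p^m)^2},\qquad \zeta=\frac{\sigma'}{\sigma},\qquad V=-\zeta' .
$$
Thus $\sigma$ is the odd theta function with $\sigma'(0)=1$, and $V$ is the Weierstrass function up to an additive constant. For $p=0$ we have $\sigma(u)=\sin u$ and $V(u)=\sin^{-2}u$. For a list of variables $x$, write $\Sigma x$ for their sum and $\Delta(x)=\prod_{i<j}\sigma(x_j-x_i)$.

The integrals of motion $H_1,\dots,H_N$ are given by the generating function
$$
D(\eta)=\eta^N+\sum_{k=1}^N \mathrm i^k\eta^{N-k}H_k=\sum_I\ \prod_{\{i,j\}\in I}g(g-1)V(x_i-x_j)\ \prod_{l}(\eta+\partial_l). \tag{1}
$$
Here $I$ runs over all sets of disjoint pairs in $\{1,\dots,N\}$, and $l$ runs over the indices not covered by $I$. The $H_k$ commute [9], and the Hamiltonian is
$$
\tfrac12H_1^2-H_2=-\tfrac12\sum_j\partial_j^2+g(g-1)\sum_{i<j}V(x_i-x_j).
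$$

Let $\mathcal O_k$ be the space of germs at $0\in\mathbb C^k$ of symmetric holomorphic functions, and let $\tilde H_k=\Delta^{-g}H_k\Delta^g$. By an *eigenfunction* we mean $F\in\mathcal O_N$ with $\tilde H_kF=h_kF$ for all $k$. A nonzero eigenfunction does not vanish at the origin (proposition 4). We call it *normalized* if $F(0)=1$.

For $p=0$ the basic examples are the monic Jack polynomials $J_\lambda$ with parameter $1/g$ in the variables $e^{2\mathrm ix_j}$, labelled by integers $\lambda_1\ge\dots\ge\lambda_N$. Their eigenvalues $h_k$ are the elementary symmetric functions of the numbers $2\lambda_j+g(N+1-2j)$, and
$$
J_\lambda\big|_{x=0}=\prod_{i<j}\frac{((j-i+1)g)_{\lambda_i-\lambda_j}}{((j-i)g)_{\lambda_i-\lambda_j}}\ne0, \tag{2}
$$
see [1, 10]. Other examples are the Heckman-Opdam hypergeometric functions of type $A_{N-1}$ [11] and, for $p>0$, the elliptic deformations of Jack polynomials [12].

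We shall need the Frobenius determinant [13]. For lists $x,y$ of equal length it reads
$$
\det\left[\frac{\sigma(x_i-y_j+t)}{\sigma(t)\,\sigma(x_i-y_j)}\right]=\pm\frac{\sigma(t+\Sigma x-\Sigma y)}{\sigma(t)}\,\frac{\Delta(x)\Delta(y)}{\prod_{i,j}\sigma(x_i-y_j)}. \tag{3}
$$
Theta function identities are argued below for $p>0$. They extend to $p=0$ by continuity.

## 2. Separation of variables: the inversion problem

Let $k=n+1\ge2$, $b>0$ and $a=b+ng$. For $x=(x_1,\dots,x_k)$, $y=(y_1,\dots,y_n)$ and $z=\Sigma x-\Sigma y$, put
$$
\Pi(x,y)=\prod_{j=1}^n\Big[\prod_{i\le j}\sigma(y_j-x_i)\prod_{i>j}\sigma(x_i-y_j)\Big],
$$
$$
\mathcal A(x,y)=\frac{\Delta(x)\,\Pi(x,y)^{g-1}\prod_i\sigma(x_i)^{b-1}}{\sigma(z)^{a-1}\,\Delta(y)^{2g-1}\prod_j\sigma(y_j)^{b+g-1}}. \tag{4}
$$
For $f\in\mathcal O_k$ and small $0<y_1<\dots<y_n$, $z>0$, define
$$
(Af)(y;z)=\frac{\Gamma(a)}{\Gamma(b)\Gamma(g)^n}\int\mathcal A(x,y)f(x)\,dx_1\cdots dx_n . \tag{5}
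$$
The variable $x_k$ is fixed by $\Sigma x=\Sigma y+z$, and the domain is $0<x_1<y_1<x_2<\dots<y_n<x_k$. Proposition 1 below shows that $Af$ is holomorphic near $y=z=0$.

Write $A_k$ for $A$ with $b=(N-k+1)g$, so that $a=Ng$. For a normalized eigenfunction $F$, put $F_k=F(x_1,\dots,x_k,0,\dots,0)$ and $\varphi=F_1$. The separation of variables rests on the relation
$$
(A_kF_k)(y;z)=F_{k-1}(y)\,\varphi(z),\qquad 2\le k\le N. \tag{6}
$$
By (6), the chain $M_m=A_2A_3\cdots A_m$ sends $F_m$ to $\varphi(z_1)\cdots\varphi(z_m)$. Since
$$
F(x)=e^{\mathrm ih_1x_N}F_{N-1}(x_1-x_N,\dots,x_{N-1}-x_N), \tag{7}
$$
the operator $M=M_{N-1}$ separates the variables completely.

For $p=0$ and $N=3$, both $M$ and $M^{-1}$ were found by Kuznetsov and Sklyanin [1]. Kuznetsov, Mangazeev and Sklyanin [2] constructed the chain for Jack polynomials with any $N$. Relation (6) also appears as Cuenca's Pieri integral formula [5].

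The inverse for $N>3$ is known when $g=1$ [1, 8] and when $g=0$ [3]. For general $g$ it is recorded as unknown in [3] and as an unsolved problem in [4]. For Macdonald polynomials with $t=q^g$ and integer $g$, Cuenca [6] derived a $q$-difference inversion formula from the inverse Pieri rule of Lassalle and Schlosser [7]. He notes in [5] that it does not readily degenerate to Jack polynomials unless $g=1$ or $m=2$.

Our main result inverts $A$ for all $k$, $b$, $g$ and $p$. The only additional ingredient is the mixed Hessian of $\log\Pi$ at fixed $\Sigma x$:
$$
W(x,y)=\det\big[V(x_i-y_j)-V(x_k-y_j)\big]_{i,j=1}^n . \tag{8}
$$

To keep the contours apart we take $x$ in the connected open set
$$
X_k=\{x\in\mathbb C^k:\ \operatorname{Re}x_i>0,\ \ \arg x_1<\dots<\arg x_k\}.
$$
Let $L$ be the loop that runs along the real axis from $0$ to $1-\varepsilon$, circles $1$ counterclockwise, and returns to $0$. The sign $\oint$ means integration over $y_j=\theta_jx_j$ with all $\theta_j\in L$. The radius $\varepsilon$ is taken small enough for the given $x$, and by Cauchy's theorem its value is then irrelevant.

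Powers are defined by $\sigma(u)^s=u^s(\sigma(u)/u)^s$, where the second factor equals $1$ at $u=0$ and $-\pi/2<\arg u<3\pi/2$. The one exception is $u=y_j-x_j$. For it we set $\arg u=\arg x_j+\arg(\theta_j-1)$, with $\arg(\theta_j-1)$ running from $-\pi$ to $\pi$. The ordering of the arguments in $X_k$ ensures that no other factor of (4) meets the cut.

**Theorem 1.** *Let $b,g>0$, and define*
$$
(Bh)(x)=\frac{\Gamma(b)}{\Gamma(a)}\left(\frac{\Gamma(g+1)}{2\pi\mathrm i}\right)^{\!n}\oint\frac{W(x,y)}{\mathcal A(x,y)}\;h(y;\Sigma x-\Sigma y)\,dy_1\cdots dy_n . \tag{9}
$$
*Then $(BAf)(x)=f(x)$ for every $f\in\mathcal O_k$ and all $x\in X_k$ sufficiently close to the origin. The integral converges absolutely.*

Section 3 compares (9) with the known three-particle formula. The theorem is proved in sections 4 and 5. Section 6 proves (6) for all $p$, and sections 7 and 8 draw the consequences for eigenfunctions.

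## 3. $A_2$ case

Take $p=0$, $N=3$ and $k=2$, so that $b=2g$. The determinant (8) has a single entry,
$$
W=\frac{1}{\sin^2(x_1-y)}-\frac1{\sin^2(x_2-y)}=\frac{\sin(x_2-x_1)\sin(z-y)}{\Pi^2}.
$$
Hence
$$
\frac W{\mathcal A}=\frac{\sin(z-y)\,[\sin y\sin z]^{3g-1}}{[\sin(y-x_1)\sin(x_2-y)]^{g+1}\,[\sin x_1\sin x_2]^{2g-1}} .
$$
Collapsing the loop turns $\frac{\Gamma(g+1)}{2\pi \mathrm i}\oint(\theta-1)^{-g-1}$ into the regularized integral $\frac1{\Gamma(-g)}\int_0^1(1-\theta)^{-g-1}$. The result is the operator $M^{-1}$ of [1, §6], including its constant.

In [1] that operator is obtained by reducing $M$ to a one-dimensional Riemann-Liouville integral. For $n>1$ the kernel (4) couples every $x_i$ to every $y_j$, and we need a different argument.

## 4. Integral transform

We first write $A$ as an average over a simplex. For $p=0$ this is the Dirichlet-Liouville technique of [2].

Take $y=(y_0,\dots,y_n)$ and $z$ near $0$, and $\tau$ in the simplex $\tau_j\ge0$, $\tau_0+\dots+\tau_n=1$. Put
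$$
v_j(u)=\sigma(u-y_j-z)\prod_{l\ne j}\sigma(u-y_l).
$$
All the $v_j$ are theta functions of order $k$ with the same multipliers, and all equal $\sigma(u)^k$ at $y=z=0$. By Rouché's theorem $\sum\tau_jv_j$ has $k$ zeros $x_i$ near $0$. These are all its zeros modulo periods, so
$$
\sum_{j=0}^n\tau_jv_j(u)=c\prod_{i=1}^k\sigma(u-x_i),\qquad \Sigma x=\Sigma y+z . \tag{10}
$$
The symmetric functions of the $x_i$, and the factor $c$, are holomorphic in $(\tau,y,z)$. Moreover $c=1$ at $y=z=0$.

For $\operatorname{Re}\alpha_j>0$ and $a=\alpha_0+\dots+\alpha_n$, define
$$
(Q^\alpha f)(y;z)=\int c^{-a}f(x)\,d\mu_\alpha(\tau),\qquad d\mu_\alpha=\Gamma(a)\prod_{j=0}^n\frac{\tau_j^{\alpha_j-1}}{\Gamma(\alpha_j)}\,d\tau_1\cdots d\tau_n . \tag{11}
$$

**Proposition 1.** *For $f\in\mathcal O_k$, the function $Q^\alpha f$ is holomorphic in $\alpha$ and in $(y,z)$ near $0$. For real $y_0<\dots<y_n$ and $z>0$,*
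$$
Q^\alpha f=\frac{\Gamma(a)\,\sigma(z)^{1-a}}{\prod_j\Gamma(\alpha_j)}\prod_{j<l}\sigma(y_l-y_j)^{1-\alpha_j-\alpha_l}\int f(x)\Delta(x)\prod_{i,j}|\sigma(x_i-y_j)|^{\alpha_j-1}dx_1\cdots dx_n , \tag{12}
$$
*where $\Sigma x=\Sigma y+z$ and $y_0<x_1<y_1<\dots<y_n<x_k$. In particular, $A=Q^{(b,g,\dots,g)}$ with $y_0=0$.*

**Proof.** Holomorphy is clear from (11). Let $\tau$ be an interior point of the simplex. The left side of (10) alternates in sign at $y_0,\dots,y_n$ and is negative at $y_n$. At a fixed small positive $u$ it is close to $\sigma(u)^k>0$. So its zeros are real and interlace as stated.

Conversely, let $x$ interlace $y$ with $\Sigma x=\Sigma y+z$. Interpolation at the points $y_j$ gives
$$
\prod_i\sigma(u-x_i)=\sum_jr_jv_j(u),\qquad r_j=\frac{\prod_i|\sigma(x_i-y_j)|}{\sigma(z)\prod_{l\ne j}|\sigma(y_l-y_j)|}.
$$
Indeed, the difference of the two sides has $k$ zeros whose sum differs from $\Sigma x$ by the small nonzero number $z$, so it vanishes. Thus $\tau\mapsto x$ is a bijection onto the interlacing domain, and $\tau_j=cr_j$.

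Since $\tau_j/\tau_0=r_j/r_0$, we have
$$
d\tau_1\cdots d\tau_n=\tau_0\cdots\tau_n\left|\det\frac{\partial\log(r_j/r_0)}{\partial x_i}\right|dx_1\cdots dx_n .
$$
The entries of this determinant are $\zeta(x_i-y_j)-\zeta(x_k-y_j)-\zeta(x_i-y_0)+\zeta(x_k-y_0)$. The entries in (3) are $1/t+\zeta(x_i-y_j)+O(t)$. In (3), subtract the last row from the other rows and the column of $y_0$ from the other columns, and take the residue at $t=0$. This shows that our determinant has modulus $\sigma(z)\Delta(x)\Delta(y)/\prod_{i,j}|\sigma(x_i-y_j)|$. Finally $c^{-a}\prod\tau_j^{\alpha_j}=\prod r_j^{\alpha_j}$, and (12) follows. ∎

## 5. Inversion of the transform

In this section $y_0=0$ and $y=(y_1,\dots,y_n)$. The point at which (9) is evaluated is $x$, and the integration variable of $A$ is renamed $\xi$. Always $z=\Sigma x-\Sigma y$, so that $\Sigma\xi=\Sigma x$.

A germ $f\in\mathcal O_k$ is a holomorphic function of the elementary symmetric functions of $\xi$ on a small convex neighbourhood $\mathcal U$ of $0$. We take $x$ and $y$ so small that (11) only involves points of $\mathcal U$. Everything below then applies to every function holomorphic on $\mathcal U$.

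The function $W\Pi^2$ is holomorphic and antisymmetric in $y$, so it is divisible by $\Delta(y)$. Therefore
$$
\frac W{\mathcal A}=\Delta(y)^{2g}\prod_j\frac{\sigma(y_j)^{b+g-1}}{(\theta_j-1)^{g+1}}\times\big(\text{a function of $\theta$ holomorphic near }[0,1]^n\big). \tag{13}
$$
Hence (9) converges absolutely and is holomorphic in $x$.

The plan is that of a familiar proof of Fourier inversion. We show that $BA$ is multiplication by a function, and then compute that function. Put
$$
R(u)=\prod_{i=1}^k\frac{\sigma(u-\xi_i)}{\sigma(u-x_i)},\qquad \rho_l(\xi)=\operatorname*{res}_{u=x_l}R(u)=\frac{\prod_i\sigma(x_l-\xi_i)}{\prod_{i\ne l}\sigma(x_l-x_i)} .
$$
Both are symmetric holomorphic functions of $\xi$.

**Proposition 2.** *For every $f$ holomorphic on $\mathcal U$ and $l=1,\dots,n$, we have $\big(BA[\rho_lf]\big)(x)=0$.*

**Proof.** Since $\Sigma\xi=\Sigma x$, the function $R$ is elliptic. Its residues sum to zero, and its partial fraction expansion gives
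$$
R'(u)=-\sum_{i=1}^n\rho_i\,\big[V(x_i-u)-V(x_k-u)\big].
$$
Let $W_{lj}$ be the cofactor of the entry $(l,j)$ in (8). Setting $u=y_1,\dots,y_n$ and applying Cramer's rule, we get $\rho_lW=-\sum_jW_{lj}R'(y_j)$. The cofactor $W_{lj}$ does not depend on $y_j$, so
$$
\rho_l\,W\prod_mR(y_m)^{g-1}=-\frac1g\sum_{j=1}^n\frac{\partial}{\partial y_j}\Big[W_{lj}\,R(y_j)\prod_mR(y_m)^{g-1}\Big]. \tag{14}
$$

Suppose for the moment that $g>2$ and that $x,y$ are real and interlace. By (4), the ratio $\mathcal A(\xi,y)/\mathcal A(x,y)$ equals $\prod_mR(y_m)^{g-1}$ times a factor independent of $y$. Inside the fixed region $0<\xi_1<\dots<\xi_k$, $\Sigma\xi=\Sigma x$, the domain of (5) is cut out by the inequalities $R(y_m)>0$. The bracket in (14), extended by zero outside that domain, is continuously differentiable in $y$. We may therefore integrate (14) over $\xi$ and take the derivatives outside:
$$
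\frac W{\mathcal A}\,A[\rho_lf]=-\frac1g\sum_{j=1}^n\frac{\partial E_j}{\partial y_j},\qquad E_j=\frac{W_{lj}}{\mathcal A}\,A[R(y_j)f]. \tag{15}
$$
Here $\mathcal A=\mathcal A(x,y)$, and the derivatives are taken at fixed $x$.

After multiplication by $\mathcal A$, both sides of (15) are meromorphic in $(x,y)$ near $0$ and holomorphic in $\operatorname{Re}g>0$, by proposition 1. So (15) holds for complex $x,y$ and all $g>0$.

It remains to check that $\oint\partial E_j/\partial y_j\,dy=0$. Setting $u=y_j$ in (10) gives
$$
A[R(y_j)f]=-\frac{\sigma(z)\sigma(y_j)\prod_{m\ne j}\sigma(y_j-y_m)}{\prod_i\sigma(y_j-x_i)}\int\tau_j\,c^{-a-1}f\,d\mu_\alpha ,
$$
where $m$ runs from $1$ to $n$. The cofactor $W_{lj}$ is antisymmetric in the variables $y_m$ with $m\ne j$. Near the contour we thus have
$$
E_j=\sigma(y_j)\,\Delta(y)^{2g}\prod_m\sigma(y_m)^{b+g-1}\times(\text{a locally holomorphic function}).
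$$
The loops leave $0$ in different directions, so $|y_j|\le\mathrm{const}\,|y_j-y_m|$ on the contour for $m\ne j$. Hence $\partial E_j/\partial y_j$ is absolutely integrable. Integrating first in $y_j$ gives zero, because $E_j$ vanishes at both ends of that loop. ∎

Let $P_\xi(u)=\prod_i(u-\xi_i)$. The quantities $\Sigma\xi-\Sigma x$, $P_\xi(x_1),\dots,P_\xi(x_n)$ are affine coordinates on $\mathcal U$ that vanish at $\xi=x$. Each $P_\xi(x_l)/\rho_l(\xi)$ is holomorphic on $\mathcal U$. By Hadamard's lemma there are functions $f_l$, holomorphic on $\mathcal U$, with
$$
f(\xi)=f(x)+\sum_{l=1}^n\rho_l(\xi)f_l(\xi)\qquad\text{whenever }\Sigma\xi=\Sigma x .
$$
Proposition 2 now yields
$$
(BAf)(x)=C_b(x)f(x),\qquad C_b=BA[1]. \tag{16}
$$

**Proposition 3.** *$C_b(x)=1$.*

**Proof.** We indicate the dependence of $A$ and $B$ on $b$ by a superscript. We show that $C_b$ is periodic in $b$ and tends to $1$ as $b\to\infty$.

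*Step 1: periodicity.* Let $f(\xi)=\prod_i\sigma(\xi_i)$. Setting $u=0$ in (10) gives $f(\xi)=\tau_0c^{-1}\sigma(z)\prod_j\sigma(y_j)$. Hence
$$
A^{(b)}f=\frac ba\,\sigma(z)\prod_j\sigma(y_j)\cdot A^{(b+1)}[1].
$$
By (4) and (9) this means $B^{(b)}A^{(b)}f=f\cdot C_{b+1}$. Comparison with (16) gives $C_{b+1}=C_b$.

*Step 2: the limit of $A^{(b)}[1]$.* Regard $c$ as a function of $\tau_1,\dots,\tau_n$. It equals $1$ when they all vanish. If only $\tau_j$ is nonzero, the zeros of (10) are the $y_m$ with $m\neq 0,j$, together with two points $y_j-\delta$ and $z+\delta$. Evaluating (10) at $u=y_j$ and at $u=0$ gives
$$
\tau_j\,\sigma(y_j)\sigma(z)=c\,\sigma(\delta)\sigma(z-y_j+\delta),\qquad(1-\tau_j)\,\sigma(y_j)\sigma(z)=c\,\sigma(y_j-\delta)\sigma(z+\delta).
$$
Expanding to first order, we find that at $\tau_1=\dots=\tau_n=0$
$$
1+\frac{\partial c}{\partial\tau_j}=\omega(y_j,z),\qquad\omega(y,z)=\big(\zeta(y)-\zeta(z)\big)\frac{\sigma(y)\sigma(z)}{\sigma(z-y)} .
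$$

Since $c\equiv1$ at $y=z=0$, we have $|\log c|\le\frac12(\tau_1+\dots+\tau_n)$ for small $(y,z)$. Substitute $\tau_j=s_j/b$ in (11). For large $b$ the integrand is bounded by $\mathrm{const}\prod_js_j^{g-1}e^{-s_j/4}$, and it tends to $\prod_j s_j^{g-1}e^{-\omega(y_j,z)s_j}/\Gamma(g)$. Therefore, uniformly for small $(y,z)$,
$$
A^{(b)}[1]\longrightarrow\prod_j\omega(y_j,z)^{-g}. \tag{17}
$$

*Step 3: the limit of $C_b$.* As $C_b$ is holomorphic, we may assume that all ratios $|x_j/x_k|$ with $j\le n$ are small. Write
$$
\frac W{\mathcal A}\,dy=T^{b-1}G(\theta)\prod_j\frac{d\theta_j}{(\theta_j-1)^{g+1}},\qquad T=\frac{\sigma(z)\prod_j\sigma(y_j)}{\prod_i\sigma(x_i)} .
$$
The function $G$ does not depend on $b$, and it is bounded by (13). If column $j$ of (8) is multiplied by $(y_j-x_j)^2$ for every $j$, the matrix tends to the identity as $\theta\to(1,\dots,1)$. With (4) this gives
$$
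G(1,\dots,1)=\prod_j\left(\frac{\sigma(x_j)\sigma(x_k)}{x_j\,\sigma(x_k-x_j)}\right)^{g}. \tag{18}
$$

Our assumptions on $x$ give $T=\theta_1\cdots\theta_ne^{\Lambda(\theta)}$, where $\Lambda(1,\dots,1)=0$ and $|\partial\Lambda/\partial\theta_j|\le\frac12$ on the polydisc $|\theta_j-1|\le1$. Choose $\varepsilon=1/b$ and substitute $\theta_j=1+s_j/b$. On the contour, $|T|^{b-1}\le\mathrm{const}\prod_je^{-|s_j|/4}$ for large $b$, and
$$
T^{b-1}\to e^{\sum_j\beta_js_j},\qquad\beta_j=x_j\big(\zeta(x_j)-\zeta(x_k)\big).
$$

The substitution produces a factor $b^{ng}$, and $b^{ng}\Gamma(b)/\Gamma(a)\to1$. By Hankel's formula, $\frac{\Gamma(g+1)}{2\pi\mathrm i}\int e^{\beta s}s^{-g-1}ds=\beta^g$. Dominated convergence, with (17) and (18), gives
$$
\lim_{b\to\infty}C_b(x)=\prod_j\left(\frac{\sigma(x_j)\sigma(x_k)}{x_j\,\sigma(x_k-x_j)}\cdot\frac{\beta_j}{\omega(x_j,x_k)}\right)^g=1 .
$$
Each factor raised to the power $g$ here is close to $1$ and carries its principal branch. By step 1, $C_b=1$ for every $b>0$. ∎

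Together with (16), this proves theorem 1. ∎

## 6. Factorization of the eigenfunctions

To apply theorem 1 we need relation (6). For Jack polynomials it is proved in [2]. The following argument, by the usual kernel function method, covers all eigenfunctions and all $p$.

**Proposition 4.** *The operators $\tilde H_k$ preserve $\mathcal O_N$ for every complex $g$. For $g>0$, an eigenfunction with $F(0)=0$ is zero.*

**Proof.** Work near a generic point of the hyperplane $x_1=x_2$, and put $s=x_2-x_1$. By (1),
$$
D(\eta)=\big(\partial_1\partial_2+g(g-1)s^{-2}\big)D'+D''.
$$
Here $D'$ involves only $x_3,\dots,x_N$. The operator $D''$ is symmetric in $x_1,x_2$, has holomorphic coefficients, and has total order at most one in $\partial_1,\partial_2$. Both terms preserve the functions of the form $s^g$ times a holomorphic function even in $s$. So $\tilde H_kF$ has no pole on any hyperplane $x_i=x_j$, and it lies in $\mathcal O_N$.

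The operator $\tilde H_k$ lowers the order of vanishing at $0$ by at most $k$. Give the monomial $\tilde H^\nu=\tilde H_1^{\nu_1}\cdots\tilde H_N^{\nu_N}$ the weight $\sum k\nu_k$. The functionals $F\mapsto(\tilde H^\nu F)(0)$ of weight at most $d$ depend only on the $d$-jet of $F$. Their number equals the dimension of the space of symmetric $d$-jets.

For $p=0$ these functionals are linearly independent. Indeed, on the normalized Jack polynomials they take the values $h^\nu$, which are linearly independent functions of $\lambda$. So for $p=0$, if $F$ vanishes to order exactly $d$, then $(\tilde H^\nu F)(0)\ne0$ for some $\nu$ of weight $d$.

This number depends only on the lowest-order parts of $F$ and of the operators. The latter are obtained by replacing $\sigma(u)$ with $u$, so the conclusion holds for all $p$. For an eigenfunction the number equals $h^\nu F(0)$, which forces $F(0)\ne0$. ∎

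The next identity is of the type studied by Hallnäs and Ruijsenaars [14]. We include a short proof. Let $D^*$ be obtained from $D$ by $\partial\to-\partial$.

**Proposition 5.** *Let $x,y$ have $N$ entries each, let $z=\Sigma x-\Sigma y$, and put $K=\Delta(x)\Delta(y)/\prod_{i,j}\sigma(x_i-y_j)$. For every smooth function $\chi$,*
$$
\big(D_y(\eta)-D_x^*(\eta)\big)\,K^{1-g}\chi(z)=0 .
$$

**Proof.** Put $\gamma=1-g$, so that $g(g-1)=\gamma(\gamma-1)$, and let $\gamma$ be arbitrary. For $i\ne j$ we have $\partial_{y_i}\partial_{y_j}\log K=V(y_i-y_j)$, and the derivatives of $\log K$ in three distinct $y$'s vanish. By the Leibniz rule,
$$
K^{-\gamma}D_y(\eta)K^\gamma=\sum_I\prod_{\{i,j\}\in I}\gamma^2V(y_i-y_j)\prod_l\big(\eta+\gamma\,\partial_{y_l}\log K\big),
$$
and similarly for $D_x^*$. So the function $Y_\gamma(\eta)=K^{-\gamma}(D_y-D^*_x)K^\gamma$, a polynomial in $\eta$, satisfies $Y_\gamma(\eta)=\gamma^NY_1(\eta/\gamma)$. Moreover,
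$$
(D_y-D_x^*)\,K^\gamma\chi=K^\gamma\,Y_\gamma(\eta-d/dz)\chi ,
$$
with the coefficients of $Y_\gamma$ written on the left. It suffices to prove $Y_1=0$.

For $\gamma=1$ the operator is $\prod_j(\eta+\partial_{y_j})-\prod_i(\eta-\partial_{x_i})$. It kills every term in the expansion of the determinant (3), hence it kills $K\sigma(t+z)$. Thus $Y_1(\eta-d/dt)\,\sigma(t+z)=0$ for all $t$. For $p>0$ the Fourier series of $\sigma$ has infinitely many nonzero terms, so $Y_1=0$. The case $p=0$ follows by continuity. ∎

**Proof of (6).** Let $Q=Q^{(g,\dots,g)}$ with $k=N$. Let $f\in\mathcal O_N$, and let $\chi$ have compact support in a small interval $(0,\delta)$. By (12),
$$
\Delta(y)^g\int\chi(z)\sigma(z)^{Ng-1}(Qf)(y;z)\,dz=\mathrm{const}\int|K|^{1-g}\chi(\Sigma x-\Sigma y)\,\Delta(x)^gf(x)\,dx ,
$$
where the last integral is $N$-fold, over the interlacing domain.

Let $g>N+1$. Apply $D_y(\eta)$ under the integral sign, use proposition 5, and integrate by parts. To justify this, put $d=\min_{i,j}|x_i-y_j|$. Interlacing gives $|x_i-x_j|\ge d$ for $i\ne j$, so every term that occurs is $O(d^{\,g-1-N})$, and there are no boundary contributions.

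Since $\chi$ is arbitrary, $\tilde H_kQf=Q\tilde H_kf$. Both sides are holomorphic in $\operatorname{Re}g>0$ by propositions 1 and 4, so this holds for all $g>0$.

Now let $F$ be a normalized eigenfunction. Then $y\mapsto(QF)(y;z)$ is an eigenfunction with the same eigenvalues. At $y=0$ every $v_j$ equals $\sigma(u-z)\sigma(u)^{N-1}$, so $(QF)(0;z)=\varphi(z)$. By proposition 4,
$$
(QF)(y;z)=F(y)\varphi(z).
$$

Finally, set $N-k+1$ of the $y_j$ equal to zero. The corresponding $v_j$ coincide, and (10) acquires the common factor $\sigma(u)^{N-k}$. The corresponding $\tau_j$ enter only through their sum, which has Dirichlet parameter $(N-k+1)g$. So $QF$ becomes $A_kF_k$, which proves (6). ∎

## 7. Integral representation for Jack polynomials

Let $B_k$ be the operator (9) with $b=(N-k+1)g$. Consider triangular arrays with rows $x^{(k)}\in\mathbb C^k$, $k=1,\dots,m$. Put $z_1=x_1^{(1)}$ and $z_k=\Sigma x^{(k)}-\Sigma x^{(k-1)}$.

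**Theorem 2.** *Let $F$ be a normalized eigenfunction and $2\le m\le N$. For $x=x^{(m)}\in X_m$ near the origin,*
$$
\begin{aligned}
F_m(x)={}&\frac{\kappa_m}{\Delta(x)\prod_i\sigma(x_i)^{(N-m+1)g-1}}\oint dx^{(m-1)}\cdots\oint dx^{(1)}\ \prod_{k=1}^m\sigma(z_k)^{Ng-1}\varphi(z_k)\\
&\times\prod_{k=2}^m W\big(x^{(k)},x^{(k-1)}\big)\,\Pi\big(x^{(k)},x^{(k-1)}\big)^{1-g}\,\Delta\big(x^{(k-1)}\big)^{2g-2},
\end{aligned} \tag{19}
$$
*where each row runs over the loops attached to the row above it, and*
$$
\kappa_m=\left(\frac{\Gamma(g+1)}{2\pi\mathrm i}\right)^{m(m-1)/2}\prod_{k=2}^m\frac{\Gamma((N-k+1)g)}{\Gamma(Ng)} .
$$
*For normalized Jack polynomials, (19) holds for all $x\in X_m$ with $\operatorname{Re}\Sigma x<\pi$. Moreover, for $p=0$ the operator $M_m$ is a bijection of the space of symmetric Laurent polynomials in $e^{2\mathrm ix_1},\dots,e^{2\mathrm ix_m}$, with inverse $B_m\cdots B_2$.*

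**Proof.** Theorem 1 and (6) give $F_k=B_k[F_{k-1}\varphi]$. Away from the ends of the loops, the integration variable lies in $X_{k-1}$, so this relation can be iterated. The powers of $\sigma(x_i^{(k)})$ in (4) cancel between consecutive steps, leaving (19).

For Jack polynomials, $F_{k-1}$ and $\varphi$ are entire. If $\operatorname{Re}\Sigma x<\pi$, every argument of $\sigma$ in (9) stays in the strip $|\operatorname{Re}u|<\pi$, where $\sin u/u\ne0$. So $F_k=B_k[F_{k-1}\varphi]$ extends to this connected domain by analyticity. The integration variable again satisfies $\operatorname{Re}\Sigma y<\pi$, so the iteration goes through.

Finally, consider the finite-dimensional space of symmetric Laurent polynomials in $m$ variables with all exponents in $[-d,d]$. It is spanned by the restrictions of the monomial symmetric functions in $N$ variables with $d\ge\lambda_1\ge\dots\ge\lambda_N\ge-d$, as one sees by induction on the number of nonzero exponents. By triangularity it is also spanned by the restrictions of the corresponding $J_\lambda$. By (6), $M_m$ maps this space into itself. By theorem 1, $M_m$ is injective, hence bijective. ∎

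For $F=J_\lambda/J_\lambda|_{x=0}$, the function $\varphi$ is known [2]. With $t=e^{2\mathrm iz}$ and $a_j=\lambda_N-\lambda_j+1-(N-j+1)g$, it is the Laurent polynomial
$$
\varphi(z)=\prod_{j<N}\frac{((N-j)g)_{\lambda_j-\lambda_N}}{((N-j+1)g)_{\lambda_j-\lambda_N}}\;t^{\lambda_N}(1-t)^{1-Ng}\,{}_NF_{N-1}\!\left(\begin{matrix}a_1,\dots,a_N\\a_1+g,\dots,a_{N-1}+g\end{matrix};t\right). \tag{20}
$$
When a lower parameter is a nonpositive integer, (20) is understood by continuity in $g$.

Take $m=N-1$. Then (2), (7), (19) and (20) express every monic Jack polynomial as an $(N-1)(N-2)/2$-fold integral of a product of $N-1$ hypergeometric polynomials. The kernel is elementary and does not depend on $\lambda$.

## 8. Integer couplings and the Schur polynomials

It was observed in [1] that for $N=3$ and integer $g$ the inverse is a differential operator. This remains true for every $N$ and $p$. Identify the arguments $(y;z)$ of $h$ with $(x_1,\dots,x_n;x_k)$.

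**Theorem 3.** *For a positive integer $g$,*
$$
(B_kh)(x)=\frac{\Gamma(b)}{\Gamma(Ng)}\;\partial_{y_1}^g\cdots\partial_{y_n}^g\left[\frac{W(x,y)\prod_j(y_j-x_j)^{g+1}}{\mathcal A(x,y)}\,h(y;\Sigma x-\Sigma y)\right]_{y_j=x_j}. \tag{21}
$$
*Hence $B_m\cdots B_2$ is a differential operator of order $gm(m-1)/2$, with principal part*
$$
\prod_{k=2}^m\frac{\Gamma((N-k+1)g)}{\Gamma(Ng)}\ \prod_{i<j}\left(\frac{\sigma(x_i)\sigma(x_j)}{\sigma(x_j-x_i)}\right)^{g}\ \prod_{i<j}(\partial_i-\partial_j)^g .
$$

**Proof.** The kernel in (9) is now single-valued, so the straight parts of each loop cancel. By (13) the pole at $y_j=x_j$ has order $g+1$, and Cauchy's formula gives (21). On $h$, the derivative $\partial_{y_j}$ acts as $\partial_j-\partial_k$. The leading coefficient is read off from (18). ∎

For $g=1$ the factor $\Pi$ disappears from (4). Also, column $j$ of (8), multiplied by $(y_j-x_j)^2$, equals the $j$-th unit vector up to $O((y_j-x_j)^2)$. So the determinant drops out of (21), and we obtain
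$$
F_m(x)=\prod_{k=1}^m\frac{(N-k)!}{(N-1)!}\cdot\frac{\prod_{i<j}(\partial_i-\partial_j)\,\prod_i\sigma(x_i)^{N-1}\varphi(x_i)}{\Delta(x)\prod_i\sigma(x_i)^{N-m}} .
$$
For $p=0$ this is the known formula for Schur polynomials [1, §7], [8], written in additive variables.

## 9. Discussion

Theorem 1 answers the inversion question of [3, 4] for all $N$ and all $g>0$. Theorem 2 supplies the multiplicative formula for Jack characters in any number of variables that was not available in [5]. The proof of theorem 1 uses neither the Hamiltonians nor a basis of polynomials, which is why it also covers Heckman-Opdam functions and the elliptic model.

The factor $W$ plays the role of the determinant in the discrete inversion formula of Lassalle and Schlosser [7]. Integrals over triangular arrays are also familiar from the formula of Okounkov and Olshanski [15] and, for integer $g$, from the iterated residues of Felder and Veselov [16]. Those formulas build eigenfunctions from exponentials by adding one particle at a time. In (19) the number $N$ is fixed, and the input is the separated function.

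Two limitations remain in the elliptic case. Formula (19) is proved only near the origin, where it determines $F$ by analytic continuation, and we have not described contours for arbitrary $x$. We also give no closed expression for $\varphi$ comparable to (20).

## References

1. V. B. Kuznetsov, E. K. Sklyanin, *Separation of variables in the $A_2$ type Jack polynomials*, RIMS Kôkyûroku 919 (1995); solv-int/9508002.
2. V. B. Kuznetsov, V. V. Mangazeev, E. K. Sklyanin, *Q-operator and factorised separation chain for Jack polynomials*, Indag. Math. 14 (2003) 451–482.
3. V. B. Kuznetsov, E. K. Sklyanin, *Factorization of symmetric polynomials*, math/0501257.
4. J. de Gier, A. Ponsaing, *Separation of variables for symplectic characters*, arXiv:1009.2831.
5. C. Cuenca, *Pieri integral formula and asymptotics of Jack unitary characters*, arXiv:1704.02430.
6. C. Cuenca, *Asymptotic formulas for Macdonald polynomials and the boundary of the $(q,t)$-Gelfand-Tsetlin graph*, SIGMA 14 (2018) 001.
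7. M. Lassalle, M. Schlosser, *Inversion of the Pieri formula for Macdonald polynomials*, Adv. Math. 202 (2006) 289–325.
8. V. Gorin, G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015) 3052–3132.
9. T. Oshima, H. Sekiguchi, *Commuting families of differential operators invariant under the action of a Weyl group*, J. Math. Sci. Univ. Tokyo 2 (1995) 1–75.
10. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995, Ch. VI.10.
11. G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.
12. Y. Komori, K. Takemura, *The perturbation of the quantum Calogero-Moser-Sutherland system and related results*, Comm. Math. Phys. 227 (2002) 93–118.
13. G. Frobenius, *Über die elliptischen Functionen zweiter Art*, J. Reine Angew. Math. 93 (1882) 53–68.
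14. M. Hallnäs, S. Ruijsenaars, *Kernel functions and Bäcklund transformations for relativistic Calogero-Moser and Toda systems*, J. Math. Phys. 53 (2012) 123512.
15. A. Okounkov, G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. 4 (1997) 69–78.
16. G. Felder, A. P. Veselov, *Baker-Akhiezer function as iterated residue and Selberg-type integral*, Glasgow Math. J. 51A (2009) 59–73.
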